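\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\htop}{h_{top}}
\DeclareMathOperator{\spec}{sr}
\DeclareMathOperator{\ind}{ind}

\title{The Burau estimate for many orbits\\ and half of the entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any $n$ orbits of a map of the disk form a braid. The growth rate of its
Burau matrix, evaluated at a complex number of modulus one, is a lower bound
for the topological entropy, and Thiffeault proposed measuring chaos in this
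way with randomly chosen orbits. We study the limit of this estimate as $n$
tends to infinity. For every $C^\infty$ area-preserving diffeomorphism that is
weakly mixing and has positive metric entropy, the estimate is asymptotically
at most one half of the topological entropy. For every pseudo-Anosov map, with
the orbits drawn from any Gibbs measure, it converges to exactly one half.
The limit does not depend on the singularities, on the measure, or on the
number $\eta\neq 1$ that is substituted.
\end{abstract}

\section{Introduction}

If a homeomorphism $f$ of the disk comes from the motion of a fluid, then a
finite collection of fluid particles traces out a braid. A complicated braid
forces complicated dynamics, and the simplest quantitative form of this
principle uses the reduced Burau matrix $B(t)$. When the particles form an
invariant set, Fried \cite{Fried} and Kolev \cite{Kolev} proved that
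\[
  \htop(f)\ \geq\ \log \spec B(\eta) \qquad\text{whenever } |\eta|=1,
\]
where $\spec$ is the spectral radius. Band and Boyland \cite{BB} named this
the \emph{Burau estimate}. They showed that for a pseudo-Anosov braid it can
be sharp at a root of unity only when $\eta=-1$, and that sharpness is decided
by the parities of the singularities. McMullen \cite{McMullen} later showed
that an interior singularity of odd order leaves a gap which no finite cover
can close.

These results concern a single braid. In the applications that motivated
\cite{BB} the braid is not given. One follows many particles, placed at
random, and hopes that the estimate improves as more are added. Let $\mu$ be
an invariant probability measure, let $P=(p_1,\dots,p_n)$ be independent
points with law $\mu$, and let $B_T(P)$ be the Burau matrix at $\eta$ of the
braid they form up to time $T$. The \emph{braiding exponent} is
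\begin{equation}\label{eq:exponent}
  \Lambda_n(\eta)=\lim_{T\to\infty}\frac1T\log\|B_T(P)\| .
\end{equation}
Braid-valued cocycles of this kind go back to Gambaudo and P\'ecou \cite{GP}.
The exponent was introduced, with $\eta=-1$, by Thiffeault \cite{Thiffeault}.
He noted that it should saturate as $n$ grows, but saw no sign of this in
simulations with up to $100$ particles. Thiffeault and Finn \cite{TF} reported
that Burau matrices usually give a poor bound in practice, and later numerical
work used the nonlinear action of braids on loops instead \cite{BT}. We know
of no earlier rigorous account of what happens to \eqref{eq:exponent} for
large $n$. Our first result is that half of the entropy is lost.

\begin{theorem}\label{thm:upper}
Let $f$ be an orientation-preserving $C^\infty$ diffeomorphism of the closed
disk which preserves the normalized area $\mu$. Suppose that $(f,\mu)$ is
weakly mixing and has positive metric entropy. Then for every $\eta\neq1$ with
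$|\eta|=1$,
\[
  \limsup_{n\to\infty}\Lambda_n(\eta)\ \leq\ \tfrac12\,\htop(f).
\]
\end{theorem}

No uniform hyperbolicity and no rate of mixing is assumed. For pseudo-Anosov
maps we prove that exactly half is lost.

\begin{theorem}\label{thm:exact}
Let $f$ be a pseudo-Anosov homeomorphism of a punctured disk with expansion
factor $\lambda$. Let $\mu$ be the invariant area or, more generally, any Gibbs
measure for $f$. Then for every $\eta\neq1$ with $|\eta|=1$,
\[
  \lim_{n\to\infty}\Lambda_n(\eta)\ =\ \tfrac12\log\lambda .
\]
\end{theorem}

Here the braid is that of the $n$ random points alone. Thus for pseudo-Anosov
maps the Burau estimate becomes asymptotically sharp once it is doubled, and
the parity conditions of \cite{BB} play no role. The limit involves the
topological entropy even when $\mu$ has very small metric entropy. For
example, the Burau matrix of $\sigma_1\sigma_2^{-1}$ at $-1$ gives the full
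expansion factor $2.618\ldots$, while many random orbits of the corresponding
map give $1.618\ldots$\,. We have not been able to prove the matching lower
bound for all the diffeomorphisms in Theorem~\ref{thm:upper}; see
Remark~\ref{rk:open}.

The reason for the factor $\frac12$ is easy to state. An entry of $B_T$ is a
sum of about $e^{T\htop(f)}$ terms, one for each strand of a stretched curve,
and each term is a power of $\eta$ recording linking with the particles. Many
particles should make these phases behave as if they were independent.
Square-root cancellation of this kind is a familiar heuristic in dynamo theory
\cite{CG}. The same number occurs in the conjecture of Kontsevich and Zorich
\cite{KZ} that the second Lyapunov exponent of the Hodge bundle tends to
$\frac12$ on non-hyperelliptic strata of large genus. The difficulty here is
that $n$ is fixed before $T$ tends to infinity, so finitely many initial
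conditions have to supply all of the randomness.

The proof has two parts. For the upper bound
(Sections~\ref{sec:switch} and~\ref{sec:upper}) we alter the itinerary of a
particle during a bounded time, in such a way that the relative phase of two
given strands changes. The pairs of strands that cannot be told apart like
this have entropy at most $\htop(f)$, rather than $2\htop(f)$. This part uses
the symbolic dynamics of Sarig \cite{Sarig13} and of Buzzi, Crovisier and
Sarig \cite{BCS}. For the lower bound (Section~\ref{sec:lower}) we construct a
norm on twisted cohomology which depends only on the past of the particles,
and show that its logarithm has the right drift along every vector.

\section{Preliminaries}

\subsection{Standing hypotheses and conventions}

We treat two cases together. In the \emph{smooth case}, $f$ and $\mu$ are as
in Theorem~\ref{thm:upper} and $D\subset\C$ is the closed disk. We extend $f$
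to a $C^\infty$ diffeomorphism of $S^2=\C\cup\{\infty\}$ fixing $\infty$. In
the \emph{pseudo-Anosov case} we fill in the punctures and collapse the
boundary to a point $\infty$. Then $D=S^2$, and it carries the flat metric
defined by the invariant foliations, with the unstable one horizontal. A
\emph{Gibbs measure} is the image, under the coding given by a Markov
partition, of the equilibrium state of a H\"older potential
\cite{Bowen,FLP}. Such a measure is mixing and has full support.

In both cases $h=\htop(f|_D)>0$ and $\mu^n$ is ergodic. The number
$\eta\neq1$ is fixed and has modulus one. The letters $C$ and $c$ denote
positive constants that may change from line to line.

\subsection{The Burau matrix of a set of orbits}\label{sub:burau}

For a set $P\subset\C$ of $n$ points, let $\cL_P$ be the flat Hermitian line
bundle on $\C\setminus P$ with holonomy $\eta$ around each point, and put
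$H(P)=H_1(\C\setminus P;\cL_P)$. The map $f^T$ induces an isomorphism
\[
  B_T(P):H(P)\longrightarrow H(f^TP).
\]
This is the usual homological description of the reduced Burau matrix at
$\eta$. The map, and the classes below, are defined up to scalars of modulus
one, which will never matter.

Since $\eta\ne1$, the space $H(P)$ does not change if we allow chains that are
locally finite near $P$. So a path $a$ which has its endpoints in $P$, and
otherwise misses $P$, has a class $[a]\in H(P)$. The edges of an embedded tree
with vertex set $P$ form a basis. A figure eight around an arc $a$ has class
$(1-\eta)[a]$.

When the points have distinct real parts, order them from left to right. Let
$\zeta_k$ be a thin figure eight around the segment from the $k$-th point to
the next, and let $\gamma_k$ be a vertical line between these two points. The
$\zeta_k$ are a basis of $H(P)$. The twisted intersection number of $\zeta_k$
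with $\gamma_j$ has modulus $|1-\eta|$ if $j=k$, and is zero otherwise. A
\emph{marking} of $P$ is such a system of curves, or its image under a
homeomorphism of $\C$, together with disjoint open disks $U_i\ni p_i$ that
miss the curves. It serves for all configurations with $p_i\in U_i$. In the
smooth case we use smooth figure eights in $D$, and we thicken each $\gamma_j$
to a vertical strip carrying a form $\chi_j(\mathrm{Re}\,z)\,d\,\mathrm{Re}\,z$
with $\chi_j\geq0$ of integral one. In the pseudo-Anosov case we make all the
curves piecewise geodesic.

Choose markings of $P$ and $f^TP$. Up to a factor of modulus $|1-\eta|$, an
entry of $B_T(P)$ is the twisted intersection number $S$ of $f^T\zeta$ with
$\gamma$, for a curve $\zeta$ of the first marking and a line $\gamma$ of the
second. We write it as
\begin{equation}\label{eq:entry}
  S=\int_\zeta u\,dm,\qquad |u|=1 .
\end{equation}
In the smooth case $m$ is the absolute value of the pulled-back form. In the
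pseudo-Anosov case it is counting measure on $\zeta\cap f^{-T}\gamma$, after a
small perturbation to make the curves transverse. Given $x,y$ in the support
of $m$, let $\gamma'$ be the image under $f^{-T}$ of a path in $\gamma$ from
$f^Ty$ to $f^Tx$. Let $w_{x,y}(p)$ be the winding number about $p$ of the loop
that follows $\zeta$ from $x$ to $y$ and returns along $\gamma'$. With a
suitable orientation convention,
\begin{equation}\label{eq:phase}
  u(x)\overline{u(y)}=\pm\,\eta^{\,w_{x,y}(p_1)+\dots+w_{x,y}(p_n)} .
\end{equation}
The sign and the measure $m$ depend on the markings but not otherwise on $P$.

In the smooth case, \eqref{eq:entry} bounds the entries of $B_1(P)$ in the
standard bases by a constant divided by the least difference between the real
parts of the points of $fP$. Hence $\log^+\|B_1\|$ is integrable. By Kingman's
theorem the limit \eqref{eq:exponent} exists and is constant almost surely.
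Lemma~\ref{lem:star} gives the same conclusion in the pseudo-Anosov case, for
a suitable family of norms. For any other measurable family of norms on the
spaces $H(P)$, the convergence still holds in probability and the limit is the
same, because $f^TP$ has the same law as $P$.

\subsection{Markov codings}

We need the following form of symbolic dynamics. A point $\omega$ of a Markov
shift will be called a \emph{code}.

\begin{proposition}\label{prop:coding}
There are an irreducible two-sided Markov shift $\Sigma$ on a finite or
countable alphabet, a continuous map $\pi:\Sigma\to S^2$ carrying the shift to
$f$, an invariant measure $\nu$ with $\pi_*\nu=\mu$, and constants $C_0$ and
$0<\theta<1$ with the following properties.
\begin{enumerate}
\item[(a)] The conditional probability $g(s\,|\,\omega)$ that $\omega_1=s$,
given $(\omega_j)_{j\leq0}$, is positive for each allowed transition. It
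changes by a factor of at most $\exp(C_0\theta^k)$ when $\omega$ is replaced
by a code agreeing with it on $[-k,0]$, $k\geq 0$.
\item[(b)] Each symbol has a square chart. A code $\omega$ has, in the square
of $\omega_0$, a \emph{stable curve} from bottom to top, depending only on
$(\omega_j)_{j\geq0}$, and an \emph{unstable curve} from left to right,
depending only on $(\omega_j)_{j\leq0}$. They meet at $\pi\omega$ and vary
continuously with $\omega$. In a given square, two curves of the same kind are
equal or disjoint, and two of different kinds meet once. If two codes have the
same future, $f$ maps the stable arc between their points to the stable arc
between the images. The image of a stable curve under $f^j$, $j\geq0$, has
diameter at most $C_0\theta^j$. The same holds for unstable curves and
$f^{-1}$.
\item[(c)] Every ergodic measure on $D$ with entropy greater than $h/2$ gives
full measure to $\pi(\Sigma)$.
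\end{enumerate}
\end{proposition}

\begin{proof}
In the pseudo-Anosov case these are standard properties of a Markov partition
\cite{FLP} and of Gibbs measures \cite{Bowen}.

In the smooth case fix a positive $\chi$ smaller than $h/2$ and smaller than
the entropy of $\mu$. By Ruelle's inequality, every ergodic measure with
entropy greater than $\chi$ has one exponent above $\chi$ and one below
$-\chi$. Buzzi, Crovisier and Sarig \cite[Section 3]{BCS} construct an
irreducible component $\Sigma$ of Sarig's coding \cite{Sarig13} to which every
such measure that is homoclinically related to $\mu$ lifts, with the same
entropy. Property (b) describes the admissible manifolds in the Pesin charts
of this coding.

The spectral decomposition theorem of \cite{BCS} says that, for a $C^\infty$
surface diffeomorphism, the homoclinic classes of two unrelated hyperbolic
periodic orbits meet in a set of zero entropy. The class associated with a
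hyperbolic measure contains its support, and the support of $\mu$ is $D$. So
every ergodic measure on $D$ of positive entropy is homoclinically related to
$\mu$. This gives (c).

By Pesin's formula and Ruelle's inequality, the lift $\nu$ of $\mu$ is an
equilibrium measure for $-\log\|Df|_{E^u}\|$, which is a bounded H\"older
function on $\Sigma$. An equilibrium measure of such a function on an
irreducible Markov shift of finite entropy has conditional probabilities as in
(a); see \cite{BS,Sarig11}.
\end{proof}

\section{Switching orbits and detecting pairs}\label{sec:switch}

This section provides two tools for the upper bound. The first extracts
exactly independent choices from the itinerary of one particle. The second
shows that a finite list of such choices distinguishes all but a few pairs of
orbits.

The first tool is Kalikow's representation of a process by a random memory
length \cite{Kalikow}; see also \cite{CFF}. We include the short proof.

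\begin{lemma}\label{lem:memory}
A code with law $\nu$ can be generated as follows. Choose
$(\omega_j)_{j\leq0}$ according to $\nu$. Independently, choose independent
integers $\ell_0,\ell_1,\ldots\geq 0$ with
$\Prob(\ell_j\leq k)=\beta_k:=\exp(-C_0\theta^k)$. Then choose each
$\omega_{j+1}$ from a kernel $g_{\ell_j}$ which depends only on
$\omega_{j-\ell_j},\dots,\omega_j$. The kernel $g_0$ is positive on all
allowed transitions.
\end{lemma}

\begin{proof}
Let $m_k(s\,|\,\omega)$ be the infimum of $g(s\,|\,\omega')$ over the codes
$\omega'$ that agree with $\omega$ on $[-k,0]$. It increases with $k$, and by
Proposition~\ref{prop:coding}(a) it is at least $\beta_kg(s\,|\,\omega)$. Put
$m'_{-1}=0$ and $\beta_{-1}=0$. Inductively, let $m'_k$ be the convex
combination of $m'_{k-1}$ and $m_k$ that has total mass $\beta_k$. Then $m'_k$
increases to $g$, and we may take
$g_k=(m'_k-m'_{k-1})/(\beta_k-\beta_{k-1})$.
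\end{proof}

Call an interval of times $[a,b]$, with $a\geq0$, \emph{free} if $\ell_j=0$
for $a\leq j<b$ and $\ell_j\leq j-b$ for all $j\geq b$. This event has
probability $\beta_0^{\,b-a}\prod_k\beta_k>0$ and is independent of
$\omega_a$. The symbols in the interior of a free interval occur only in the
factors $g_0$ belonging to that interval. Consequently, given the $\ell_j$ and
the symbols outside the interiors of some disjoint free intervals, the words
in those intervals are independent. Each has probability proportional to its
product of $g_0$ weights.

We now turn to the second tool. A \emph{quadruple at time $c$} is a family of
codes $\omega^{ab}$, $a,b\in\{0,1\}$, such that $\omega^{ab}_j$ depends only
on $a$ for $j\leq c$ and only on $b$ for $j\geq c$. The points
$f^c\pi\omega^{ab}$ are the corners of a loop $Q$ made of two stable and two
unstable arcs, which we call its \emph{quadrilateral}. If the four codes agree
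on $[c-k,c+k]$, then $Q$ has diameter at most $4C_0\theta^k$. For $x,y$ not on
$Q$, let $\ind(Q;x,y)$ be the algebraic intersection number of $Q$ with a path
in $S^2$ from $y$ to $x$.

A \emph{probe} consists of integers $0<c_+\leq M$ and four allowed words
$\mathbf w^{ab}$ indexed by $[-M,M]$. We require that $\mathbf w^{ab}_j$
depend only on $a$ for $j\leq0$ and only on $b$ for $j\geq0$, and that the four
words agree at $-M$ and on $[c_+,M]$. The probe \emph{detects} a pair
$(x,y)\in D\times D$ if the following hold for all $(x',y')$ near $(x,y)$.
\begin{enumerate}
\item[(i)] If a quadruple at time $0$ has $\omega^{ab}$ equal to
$\mathbf w^{ab}$ on $[-M,M]$, then its quadrilateral satisfies
$\ind(Q;x',y')=\pm1$.
\item[(ii)] If each code of a quadruple at time $c_+$ is equal on $[-M,M]$ to
one of the four words, then its quadrilateral satisfies
$\ind(Q;f^{c_+}x',f^{c_+}y')=0$.
\end{enumerate}
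There are countably many probes, and each detects an open set of pairs. We
can increase $M$, keeping all detected pairs, by adding the same symbols to
all four words. Let $W$ be the set of pairs detected by some probe.

\begin{lemma}\label{lem:detect}
An invariant probability measure $\rho$ for $f\times f$ on $D\times D$ with
$\rho(W)=0$ has entropy at most $h$.
\end{lemma}

\begin{proof}
We may assume that $\rho$ is ergodic. If it lives on the diagonal, or if both
marginals have entropy at most $h/2$, there is nothing to prove. Otherwise
$x\neq y$ almost surely, and by symmetry we may assume that the first marginal
$\rho_1$ has entropy greater than $h/2$. We show that almost every pair is
then detected.

Almost every $x$ equals $\pi\omega$ for some $\omega$; put $s=\omega_0$. The
stable curves in the square of $s$ are linearly ordered, and only countably
many of them are isolated from the left or from the right. Each has
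$\rho_1$-measure zero, since $\rho_1$ is ergodic and not periodic. The same is
true for unstable curves. So almost every $x$ is enclosed by arbitrarily small
quadrilaterals of quadruples at time $0$. Take one that separates $x$ from
$y$. By continuity there is $k$ such that (i) holds for any probe whose words
agree with this quadruple on $[-k,k]$.

Using irreducibility, extend the two left halves to words of equal length
beginning with $s$, and the two right halves to words of equal length ending
with $s$. Next choose three codes having the symbol $s$ at time $0$ and
distinct images, for instance three of the corners just found. Take central
blocks $z^1,z^2,z^3$ of these codes so long that the quadrilaterals whose four
codes contain $z^j$ as central block lie in a closed disk $V_j$, with
$V_1,V_2,V_3$ disjoint. We can continue the right halves by a common word
ending with $z^j$, and we can arrange that the centre of $z^j$ occurs at a
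time $c_+$ which is the same for $j=1,2,3$. One of the disks $V_j$ contains
neither $f^{c_+}x$ nor $f^{c_+}y$. With this choice (ii) holds. After padding
the words to a symmetric interval we have a probe that detects $(x,y)$.
\end{proof}

A \emph{Bowen ball} of radius $r$ and length $T$ is the set of points whose
orbits stay within $r$ of a given orbit at the times $0,\dots,T-1$. On
$D\times D$ we use the maximum metric.

\begin{lemma}\label{lem:count}
For all $r,\epsilon>0$ there are a finite list of probes and a number
$\kappa>0$ with the following property. Call $(x,y)$ \emph{poor} if
$(f^\tau x,f^\tau y)$ is detected by a probe in the list for fewer than
$\kappa T$ times $\tau\in[0,T)$. Then for all large $T$ the poor pairs are
covered by $e^{(h+\epsilon)T}$ Bowen balls of radius $r$ and length $T$.
\end{lemma}

\begin{proof}
Enumerate the probes, and let $W_k$ be the open set detected by the first $k$.
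If the lemma fails, there are $T_k\to\infty$ and $(T_k,r)$-separated sets of
at least $e^{(h+\epsilon)T_k}$ pairs, each spending less than a fraction $1/k$
of its time in $W_k$. Let $\rho$ be a limit of the uniform measures on these
orbit segments. Misiurewicz's proof of the variational principle
\cite{Misiurewicz} shows that $\rho$ has entropy at least $h+\epsilon$. The
sets $W_k$ are open and increasing, so $\rho(W_k)=0$ for every $k$. This
contradicts Lemma~\ref{lem:detect}.
\end{proof}

\section{Entropy and the second moment}\label{sec:upper}

We now estimate the second moment of the entry \eqref{eq:entry}. The next
lemma will control the poor pairs.

\begin{lemma}\label{lem:local}
For every $\epsilon>0$ there is $r>0$ such that the measure $m$ in
\eqref{eq:entry} gives mass at most $Ce^{\epsilon T}$ to each Bowen ball of
radius $r$ and length $T$. Its total mass is at most $Ce^{AT}$. The constant
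$C$ depends on the markings, while $r$ and $A$ do not.
\end{lemma}

\begin{proof}
The second assertion holds because $f$ is Lipschitz and, in the pseudo-Anosov
case, piecewise affine. In the smooth case the first is Yomdin's theorem
\cite{Yomdin}: for small $r$, the part of a $C^\infty$ curve lying in a Bowen
ball has image under $f^T$ of length at most $Ce^{\epsilon T}$.

In the pseudo-Anosov case choose $k$ with $2^{1/k}<e^{\epsilon}$. For small
$r$, a straight segment of length at most $2r\lambda^k$ meets a ball of radius
$r$ in at most two subsegments, each of length at most $2r$. (Two can occur
near a one-pronged singularity.) Apply this once every $k$ iterates. The part
of $\zeta$ in a Bowen ball is then covered by $C2^{T/k}$ segments whose images
under $f^T$ have length at most $2r\lambda^k$. Each image meets $\gamma$ a
bounded number of times.
\end{proof}

The link between quadrilaterals and phases is the following identity.

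\begin{lemma}\label{lem:mixed}
Let $\omega^{ab}$ be a quadruple at time $c\in[0,T]$ with quadrilateral $Q$,
and put $p^{ab}=\pi\omega^{ab}$. Suppose that $f^{-c}$ sends the unstable
sides of $Q$ into a disk of the marking at time $0$, and that $f^{T-c}$ sends
the stable sides into a disk of the marking at time $T$. Then
\[
  \sum_{a,b}(-1)^{a+b}\,w_{x,y}(p^{ab})=\pm\ind(Q;f^cx,f^cy).
\]
\end{lemma}

\begin{proof}
Let $u_a$ be the unstable side of $f^{-c}Q$ from $p^{a0}$ to $p^{a1}$. Up to a
fixed sign, $w_{x,y}(p^{a1})-w_{x,y}(p^{a0})$ is the intersection number of
$u_a$ with the loop defining $w_{x,y}$. Since $u_a$ misses $\zeta$, this is
its intersection number with $\gamma'$. The stable sides of $f^{-c}Q$ miss
$\gamma'$. So the alternating sum is, up to sign, the intersection number of
the whole loop $f^{-c}Q$ with $\gamma'$, which is a path from $y$ to $x$.
\end{proof}

We can now prove Theorem~\ref{thm:upper}, and with it one half of
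Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:both}
In both the smooth and the pseudo-Anosov case,
$\limsup_n\Lambda_n(\eta)\leq h/2$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$. Take $r$ and $A$ from Lemma~\ref{lem:local}, and then probes
and $\kappa$ from Lemma~\ref{lem:count}. We may assume that the probes have a
common $M$. Let $K$ be a large integer, to be chosen in terms of these data.

\smallskip\noindent\emph{Switches.}
Generate the codes of the $n$ particles independently as in
Lemma~\ref{lem:memory}. Assign to each particle a probe and a residue modulo
$2M+1$, distributing the particles evenly among the possible assignments.
Given $T_0<T$, say that a particle has a \emph{switch} at $\tau$ if $\tau$ has
its residue, the interval $[\tau-M,\tau+M]$ is free and lies in
$[T_0,T-T_0]$, and the word in this interval is one of the four words of its
probe. The switches of one particle occupy disjoint intervals.

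The \emph{background} consists of all the memory lengths, the positions of all
the switches, and all the symbols outside the switches. Given the background,
the words in the switches are independent. Each of the four words has
probability bounded below by a constant depending only on the probes. The
possible orbits of a particle, given the background, are called its
\emph{variants}.

Call a time \emph{supplied} if, for every probe, at least $K$ particles with
that probe have a switch at that time. A particle with the right residue has a
switch at $\tau\in[T_0+M,T-T_0-M]$ with a probability bounded below
independently of $\tau$, $T$ and $n$. So for all sufficiently large $n$, each
such $\tau$ is supplied with probability at least $1-\kappa/40$. Fix such an
$n$.

Choose a finite list of markings, and $d>0$, so that with probability at least
$0.95$ one of the markings has each $p_i$ at distance more than $d$ from the
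complement of $U_i$. Choose $T_0$ with $2C_0\theta^{T_0}<d$. The variants of a
particle are within $C_0\theta^{T_0}$ of each other at time $0$, and also at
time $T$. Call the background \emph{good} if
\begin{itemize}
\item at each of the times $0$ and $T$, some marking in the list has the
$C_0\theta^{T_0}$-neighbourhood of every variant of the $i$-th particle inside
its $i$-th disk, for all $i$; and
\item all but at most $\kappa T/2$ of the times in $[0,T)$ are supplied.
\end{itemize}
By Markov's inequality, the background is good with probability at least $0.8$
when $T$ is large. Fix a good background and two such markings. We write $\E'$
for the conditional expectation.

\smallskip\noindent\emph{Pairs that are not poor.}
Let $x,y$ be in the support of $m$, and suppose that $(x,y)$ is not poor. Call
a switch at $\tau$ \emph{active} if its probe detects $(f^\tau x,f^\tau y)$.
There are at least $K\kappa T/2$ active switches. Condition further on the
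words in all the other switches.

Consider one particle, and let $\xi_1,\dots,\xi_J$ be the words in its active
switches, which occur at times $\tau_1<\dots<\tau_J$. Regard $w_{x,y}(p)$ as a
function of $\xi_1,\dots,\xi_J$. Two choices of $(\xi_1,\dots,\xi_j)$ and two
choices of $(\xi_{j+1},\dots,\xi_J)$ form a quadruple at time $\tau_j+c_+$,
where $c_+$ belongs to the particle's probe. Lemma~\ref{lem:mixed} applies
because the background is good, and by (ii) the alternating sum vanishes. So
$w_{x,y}(p)$ is a function of the first group plus a function of the second.
This is true for every $j$, and therefore
\[
  w_{x,y}(p)=w_1(\xi_1)+\dots+w_J(\xi_J)
\]
for some integer-valued functions $w_j$. Now vary only $\xi_j$. This gives a
quadruple at time $\tau_j$, and Lemma~\ref{lem:mixed} and (i) show that
\[
  \sum_{a,b}(-1)^{a+b}\,w_j(\mathbf w^{ab})=\pm1 .
\]
Hence two of the four values of $\eta^{w_j}$ differ by at least $|1-\eta|/2$.
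The expectation of $\eta^{w_j(\xi_j)}$ then has modulus at most a constant
$\vartheta<1$ which depends only on $\eta$ and the probes. By
\eqref{eq:phase} and independence,
\[
  \bigl|\E'\,u(x)\overline{u(y)}\bigr|\leq\vartheta^{K\kappa T/2}.
\]
We choose $K$ so that $\vartheta^{K\kappa/2}\leq e^{-2A}$. These pairs then
contribute at most a constant to
\[
  \E'|S|^2=\iint \E'\,u(x)\overline{u(y)}\;dm(x)\,dm(y).
\]

\smallskip\noindent\emph{Poor pairs.}
By Lemmas~\ref{lem:count} and~\ref{lem:local}, the poor pairs have
$m\times m$ measure at most $Ce^{(h+3\epsilon)T}$. Thus
$\E'|S|^2\leq Ce^{(h+3\epsilon)T}$ for every entry $S$ and every good
background.

The norms defined by the listed markings are within a fixed factor of any
given measurable family of norms, outside a set of small probability. By
Chebyshev's inequality, $\|B_T(P)\|\leq e^{(h/2+2\epsilon)T}$ with probability
at least $\frac12$ for all large $T$. Since \eqref{eq:exponent} converges in
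probability to a constant, $\Lambda_n(\eta)\leq h/2+2\epsilon$.
\end{proof}

\begin{remark}
Thiffeault defined the braiding exponent with the spectral radius in place of
the norm. In the smooth case $\limsup_T\frac1T\log\spec B_T(P)=\Lambda_n(\eta)$
almost surely, by a theorem of Morris \cite{Morris} on linear cocycles. So
Theorem~\ref{thm:upper} applies to that definition as well.
\end{remark}

\section{The Burau estimate for pseudo-Anosov maps}\label{sec:lower}

For the rest of the paper $f$ is pseudo-Anosov, so that $h=\log\lambda$.
Constants in this section do not depend on $n$. Fix a Markov partition $\cR$,
with the singular points and $\infty$ on the boundaries of its rectangles. The
words of length $L$ that can follow a rectangle cut it into vertical
subrectangles, the \emph{columns of depth $L$}. Their number lies between
$c\lambda^L$ and $C\lambda^L$. A \emph{band} is a subrectangle of full width.
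A column of depth $L$ is mapped by $f^L$ onto a band.

Put $P_\tau=f^\tau P$, and let $\cF_\tau$ be the $\sigma$-field generated by
the symbols of all the particles up to time $\tau$. It determines the
rectangle and the height of each point of $P_\tau$. Almost surely these points
avoid the boundaries of all columns, and those in a common rectangle have
distinct heights. Given $\cF_\tau$, the particles choose their columns
independently. Each column of depth $L$ has probability at least $c^L$, by
Proposition~\ref{prop:coding}(a) and the finiteness of the alphabet.

We work with linear functionals $v$ on $H(P)$, and call $v(a):=v([a])$ the
\emph{flux} of $v$ through the path $a$. Sliding the points horizontally
within their rectangles causes no collisions, so it identifies the
corresponding spaces $H(P)$. Choose a non-zero functional $v_0$ that is
$\cF_0$-measurable under this identification, and put
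\[
  v_\tau=v_0\circ B_\tau(P)^{-1}.
\]
Since $f^{-\tau}$ takes a horizontal slide at time $\tau$ to one at time $0$,
the functional $v_\tau$ is $\cF_\tau$-measurable.

\subsection{Gaps and norms}

Let $p_1,\dots,p_k$ be the points in a rectangle $R$, listed by height. The
segment from $p_a$ to $p_{a+1}$ is an \emph{interior gap}. Trivialize $\cL_P$
along a vertical line in $R$ to the left of all the points, and extend the
trivialization horizontally to the interior gaps. Write $x_a$ for the flux of
$v$ through the $a$-th gap. If $\alpha$ is an arc in $R$ from $p_i$ to $p_j$
along which the height increases, we can pull it horizontally until it touches
each intermediate point. This shows that
\begin{equation}\label{eq:monotone}
  |v(\alpha)|=\Bigl|\sum_{a=i}^{j-1}\eta^{\pm\kappa(a)}x_a\Bigr|,
\end{equation}
where $\kappa(a)$ is the number of points among $p_{i+1},\dots,p_a$ lying to
the left of $\alpha$. The sign in the exponent is fixed by conventions.

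An \emph{edge} is a maximal open segment in the horizontal boundary of the
partition that contains no corner or singular point. It lies on two horizontal
sides of rectangles; we discard it if these are the same side of the same
rectangle. For each remaining edge, take in each of its two rectangles the
point nearest in height to that side. Join these two points by two straight
segments through the midpoint of the edge, and call the result a
\emph{boundary gap}. If every rectangle contains at least two points, set
\[
  |v|_{\cR}^2=\sum_{\text{gaps }a}|v(a)|^2 .
\]
The same definition applies to any subdivision of $\cR$ into rectangles. For a
band $H$, let $|v|_H^2$ be the sum over the interior gaps contained in $H$.
All of these quantities are unchanged by horizontal slides.

We also need a cruder norm. Consider polygonal paths between points of $P$,
made of straight segments that each lie in one rectangle. Fix $k_0$ such that
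any two points of the sphere can be joined by such a path with at most $k_0$
segments, in general position. Let $\|v\|_*$ be the supremum of $|v(a)|$ over
the paths with at most $3k_0$ segments.

\begin{lemma}\label{lem:star}
The function $\|\cdot\|_*$ is a norm, and in this norm the transposes of
$B_1(P)^{\pm1}$ are bounded by a constant. If every rectangle contains at
least two points, then
\[
  c\,n^{-2}\|v\|_*\leq|v|_\cR\leq C\sqrt n\,\|v\|_* .
\]
\end{lemma}

\begin{proof}
Take an embedded polygonal tree with vertex set $P$, and join it to $\infty$
by an arc with boundedly many segments. The complement is a disk. Suppose the
tree has $k$ segments. A path with $3k_0$ segments crosses the tree and the
arc at most $Ck$ times, and between crossings it can be pushed onto at most
$2n$ edges of the tree. So its flux is at most $Ckn$ times the largest flux
through an edge. In particular $\|v\|_*$ is finite.

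When every rectangle is occupied, the interior gaps together with some of the
boundary gaps form such a tree, with $k\leq Cn$. Indeed, the rectangles are
connected through their edges because the vertical foliation is minimal. This
gives the left inequality. The right one is immediate.

Finally, take any polygonal path with $k$ segments, and at each of its
vertices insert a detour to a point of $P$ and back. This writes its class as
a sum of at most $k$ paths with at most $3k_0$ segments each, with
coefficients of modulus one. So its flux is at most $k\|v\|_*$. Hence
$\|v\|_*=0$ only for $v=0$. Also $f^{\pm1}$ takes a segment to a path with
boundedly many segments, which gives the bound on $B_1^{\pm1}$.
\end{proof}

Call $P_\tau$ \emph{full} if every rectangle of $\cR$ contains at least
$\sqrt n$ of its points. Define
\[
  X_\tau=\begin{cases}\log|v_\tau|_\cR&\text{if $P_\tau$ is full},\\
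  \log\|v_\tau\|_*&\text{otherwise,}\end{cases}
  \qquad\qquad \Delta_\tau=\max(X_\tau-X_{\tau+1},\,0).
\]
By Lemma~\ref{lem:star}, $|X_{\tau+1}-X_\tau|\leq C\log n$ always. We will show
that the loss $\Delta_\tau$ is in fact of constant size, and that over long
blocks of time $X_\tau$ gains almost $h/2$ per step.

\subsection{The loss in one step}

\begin{lemma}\label{lem:loss}
There is a constant $C_1$ such that $\E\,\Delta_\tau^2\leq C_1^2$ for all
$\tau$ and all large $n$.
\end{lemma}

\begin{proof}
Write $v=v_\tau$. Let $G$ be the event that every column of depth one contains
at least $\sqrt n$ points of $P_\tau$. Its complement has probability at most
$Ce^{-cn}$, and on $G$ both $P_\tau$ and $P_{\tau+1}$ are full. The map $f$
takes the partition into columns to a subdivision of $\cR$ into bands. On $G$
it takes each gap of the partition into columns to an arc homotopic to a gap
of $\cR$, and this correspondence is boundedly many to one. So it is enough to
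control the loss when we pass from $\cR$ to its columns.

We do this by a bounded number of vertical cuts, revealing at each stage the
side of the cut on which each point lies. Consider one cut, which divides a
rectangle $R$ into two pieces. Denote the norms before and after the cut by
$|v|$ and $|v|'$. We claim that for $s\geq1$,
\begin{equation}\label{eq:tail}
  \Prob\bigl(G\text{ holds and }|v|\geq s|v|'\bigr)\leq Cs^{-1/2}+Ce^{-c\sqrt n}.
\end{equation}
Together with the bound $\Delta_\tau\leq C\log n$, this proves the lemma.

Condition on everything revealed so far. The points $p_1,\dots,p_k$ of $R$,
where we may assume $k\geq\sqrt n$, choose their sides independently. Each
side has probability at least some $c_0>0$. Let $x=(x_1,\dots,x_{k-1})$ be the
fluxes through the interior gaps of $R$. Call $a$ an \emph{alternation} if
$p_a$ and $p_{a+1}$ lie on different sides. If $a$ is not an alternation, the
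$a$-th gap is still a gap after the cut. We first show that if $x\ne0$ and
$\delta$ is small, then
\begin{equation}\label{eq:smallball}
  \Prob\bigl(G\text{ holds and }|v|'\leq\delta\|x\|_2\bigr)\leq C\delta+Ce^{-c\sqrt n}.
\end{equation}

Suppose that $\|x\|_\infty\leq\delta^{1/2}\|x\|_2$. The sum of $|x_a|^2$ over
the non-alternations is at most $(|v|')^2$. It has mean at least
$c_0\|x\|_2^2$. Its terms are independent unless their indices are adjacent,
so its variance is at most $3\delta\|x\|_2^4$. Chebyshev's inequality gives
\eqref{eq:smallball}.

Suppose instead that $\|x\|_\infty>\delta^{1/2}\|x\|_2$. Normalize so that
$\|x\|_\infty=|x_{a_0}|=1$. The event in \eqref{eq:smallball} then implies
$|v|'\leq\delta^{1/2}\leq\frac14$. So $|x_a|\leq\frac14$ at every
non-alternation, and $a_0$ is an alternation. If $a<b$ are consecutive
alternations, the segment from $p_a$ to $p_{b+1}$ is a gap after the cut. By
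\eqref{eq:monotone},
\[
  \bigl|\,|x_a|-|x_b|\,\bigr|\leq|v(p_ap_{b+1})|+\sum_{a<j<b}|x_j| .
\]
The right side involves $b-a$ gaps of the new partition, and different pairs
$(a,b)$ involve different gaps. Let $I$ be a set of
$\min(\lfloor1/(16\delta)\rfloor,k-1)$ consecutive indices containing $a_0$.
By the Cauchy--Schwarz inequality, every alternation $a\in I$ has
$|x_a|\geq1-(|I|\delta)^{1/2}\geq\frac34$. Thus the set of alternations in $I$
is determined in advance by $x$. This has probability at most $(1-c_0)^{|I|}$,
and \eqref{eq:smallball} follows.

It remains to account for the gaps that are not interior to $R$. Only the
boundedly many boundary gaps that end in $R$ can be affected by the cut. Let
$j$ be the length of the longer of the two runs of points on a common side
that begin at the top and at the bottom of $R$. An old boundary gap differs
from a new one by at most two arcs, each joining the extreme points of the two
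pieces at the top or at the bottom. By \eqref{eq:monotone} each of these arcs
has flux at most $\sqrt j\,\|x\|_2$. Hence on $G$,
\[
  |v|\leq C|v|'+C\sqrt j\,\|x\|_2 .
\]
The variable $j$ has an exponential tail. Combining this with
\eqref{eq:smallball}, for $\delta$ a suitable multiple of $s^{-1/2}$, gives
\eqref{eq:tail}.
\end{proof}

\subsection{The gain over many steps}

We use two elementary facts from probability. If $0\leq Z\leq1$ and
$\E Z\geq c$, then $\Prob(Z\geq c/2)\geq c/2$. We refer to this as the reverse
Markov inequality. The second fact is the following.

\begin{lemma}\label{lem:PZ}
Let $y$ and $y_1,\dots,y_k$ be vectors in a Hilbert space. Let $\xi_a$ be
independent variables taking each of the values $0$ and $1$ with probability
at least $c_0$. There is $c>0$, depending only on $c_0$, such that
\[
  \Prob\Bigl(\bigl\|y+\textstyle\sum\xi_ay_a\bigr\|^2\geq c\sum\|y_a\|^2\Bigr)\geq c .
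\]
\end{lemma}

\begin{proof}
Let $(\xi'_a)$ be an independent copy, and put $Z=\sum(\xi_a-\xi_a')y_a$ and
$\sigma^2=\sum\|y_a\|^2$. Then $\E\|Z\|^2\geq c_0\sigma^2$ and
$\E\|Z\|^4\leq3\sigma^4$. By the Paley--Zygmund inequality, $\|Z\|$ is at
least a fixed multiple of $\sigma$ with probability bounded below. Since $Z$
is the difference of two copies of the vector in the statement, one of them
has norm at least $\|Z\|/2$.
\end{proof}

The \emph{descendants} of depth $L$ of a band $H$ are the images under $f^L$
of its intersections with the columns of depth $L$. They are bands with
disjoint interiors. The next lemma is the source of the factor $\frac12$. It
says that a definite proportion of the $\lambda^L$ descendants inherit a
definite proportion of the norm.

\begin{lemma}\label{lem:gain}
There are $c>0$ and $L_*$ with the following property. Let $H\subset H^+$ be
bands, with $H$ disjoint from the horizontal sides of $H^+$, and let
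$L\geq L_*$. Given $\cF_\tau$, there is an event $E$ of probability at least
$c$ which depends only on the next $L$ symbols of the particles in $H^+$.
Suppose that $E$ occurs, and that each component of $H^+\setminus H$ contains
a point of $P_\tau$ in every column of depth $L$. Then at least $c\lambda^L$
of the descendants $H'$ of $H^+$ of depth $L$ satisfy
\[
  |v_{\tau+L}|_{H'}\geq c\,|v_\tau|_H .
\]
\end{lemma}

\begin{proof}
Choose $L_*$ so that each rectangle has at least three columns of depth $L_*$.
Call a column of depth $L$ \emph{central} if it lies in neither the leftmost
nor the rightmost of these. There are at least $c\lambda^L$ central columns.
Each point lies to the left of a given central column with probability at
least some $c_0>0$, and likewise to the right.

Fix a central column $w$. List the points in $H^+$ by height as
$p_1,\dots,p_k$, with gap fluxes $x_a$. Let $\kappa(a)$ be the number of
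points among $p_1,\dots,p_a$ lying to the left of $w$. The points lying in $w$
cut the list of gaps into runs. Let $Y_w$ be the vector whose coordinates are
the sums
\[
  \sum_{a\in\text{run}}\eta^{\pm\kappa(a)}x_a ,
\]
one for each run that contains a gap of $H$. If $w$ contains a point in each
component of $H^+\setminus H$, each of these runs is bounded by two points of
$w$. The segment between those points is sent by $f^L$ to a gap of the
corresponding descendant $H'$. So by \eqref{eq:monotone},
$|v_{\tau+L}|_{H'}\geq\|Y_w\|$.

Choose the parity of $a$ for which the gaps of $H$ with that parity carry at
least half of $|v_\tau|_H^2$. These gaps have disjoint pairs of endpoints.
Call one of them \emph{split} if one endpoint is to the left of $w$ and the
other is to the right. By the reverse Markov inequality, with probability at
least $c$ the split gaps satisfy $\sum|x_a|^2\geq c|v_\tau|_H^2$.

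Now condition on the set of split gaps, and on whether each of the other
points is to the left of $w$, in $w$, or to the right of $w$. This fixes the
runs. For each split gap there remains an independent choice of which endpoint
is on the left, each option having probability at least $c_0^2$. Changing this
choice for the gap $a$ changes $\kappa(a)$ by one and changes no other
$\kappa(a')$. So $Y_w$ has the form considered in Lemma~\ref{lem:PZ}, with
$\|y_a\|=|1-\eta|\,|x_a|$. We conclude that
$\Prob(\|Y_w\|\geq c|v_\tau|_H)\geq c$.

Let $E$ be the event that this inequality for $\|Y_w\|$ holds for at least a
fraction $c/2$ of the central columns. The reverse Markov inequality gives
$\Prob(E)\geq c/2$.
\end{proof}

To apply this lemma we must first move the norm away from the horizontal
sides. Fix a rectangle $H_2$ of $\cR$. Let $H_0\subset H_1$ be its middle
third and its middle two thirds.

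\begin{lemma}\label{lem:start}
There are $L_0$ and $c>0$ such that, whenever $P_\tau$ is full,
\[
  \Prob\bigl(\,|v_{\tau+L_0}|_{H_0}\geq c\,|v_\tau|_\cR\ \big|\ \cF_\tau\bigr)\geq c .
\]
\end{lemma}

\begin{proof}
The horizontal foliation is minimal. So for large $L_0$, the image under
$f^{L_0}$ of each edge $e$ crosses $H_2$ from side to side, close to half its
height. The two bands of depth $L_0$ on either side of this crossing lie in
$H_0$. They are the images of two columns that are adjacent across $e$.

If the endpoints of the boundary gap through $e$ lie in these two columns,
then its image is homotopic to an interior gap in $H_0$. In the same way every
rectangle has a column that maps into $H_0$. An interior gap with both
endpoints in that column is sent to an interior gap in $H_0$. So each gap has
conditional probability at least $c$ of becoming a gap in $H_0$ with the same
absolute flux. Boundedly many gaps can have the same image, and the reverse
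Markov inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

By Theorem~\ref{thm:both} only the lower bound remains. The preceding lemmas
give the right gain with a fixed positive probability, and we must raise this
probability close to one. Fix $\epsilon>0$.

Let $M$ be a large integer. Choose $L_1\geq L_*$ so that Lemma~\ref{lem:gain}
at depth $L_1$ produces at least $M$ descendants, and put $k=L_0+L_1$. An
\emph{attempt} starting at time $\sigma$ lasts $k$ steps. It succeeds if the
event of Lemma~\ref{lem:start} occurs, followed by the event $E$ of
Lemma~\ref{lem:gain} for $H_0\subset H_1$ at depth $L_1$. If $P_\sigma$ is not
full, we count the attempt as a success. Given $\cF_\sigma$, an attempt
succeeds with probability at least $c$, where $c$ does not depend on $M$.

Consider a block of time $[\tau,\tau+N]$, where $N=Jk+L$ and $J$ and $L$ are
large. Let $G$ be the event that at all times in the block the configuration
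is full, and that the occupation hypothesis of Lemma~\ref{lem:gain} holds for
\begin{itemize}
\item the pair $H_0\subset H_1$, at depth $L_1$; and
\item every pair $H_1'\subset H_2'$ of descendants of $H_1$ and $H_2$ coming
from the same column of depth $L_1$, at depth $L$.
\end{itemize}
These conditions ask for points in finitely many open sets. Since $\mu$ has
full support, $\Prob(G)\to1$ as $n\to\infty$, uniformly in $\tau$.

Make attempts at the times $\tau,\tau+k,\dots,\tau+(J-1)k$, and stop at the
first success. Suppose it starts at time $\sigma$. On $G$ it provides $M$
descendants $H_1'$ of $H_1$ with
\[
  |v_{\sigma+k}|_{H_1'}\geq c\,|v_\sigma|_\cR .
\]
They lie in descendants $H_2'$ of $H_2$ that have disjoint interiors. Apply
Lemma~\ref{lem:gain} at time $\sigma+k$ and depth $L$ to each of the pairs
$H_1'\subset H_2'$. The resulting events depend on disjoint sets of particles,
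so they are conditionally independent. The probability that none occurs is at
most $(1-c)^M$. If one of them occurs and $G$ holds, then summing over the
descendants gives
\[
  |v_{\sigma+k+L}|_\cR^2\geq c\,\lambda^L\,|v_\sigma|_\cR^2,
  \qquad\text{that is,}\qquad
  X_{\sigma+k+L}-X_\sigma\geq\tfrac12Lh-C .
\]
Let $G'$ be the event that all of this happens. Choose $M$, and then $J$, so
that $(1-c)^M+(1-c)^J<\epsilon^2/2$. For each $L$ we then have
$\Prob(G')\geq1-\epsilon^2$ once $n$ is large.

On $G'$, the steps of the block outside $[\sigma,\sigma+k+L]$ are among its
first $Jk$ steps or its last $Jk$ steps. Off $G'$ we bound the loss at every
step. By Lemma~\ref{lem:loss} and the Cauchy--Schwarz inequality,
\[
  \E\,(X_{\tau+N}-X_\tau)\ \geq\ (1-\epsilon^2)\bigl(\tfrac12Lh-C\bigr)-2C_1Jk-C_1\epsilon N .
\]
Now take $L$ much larger than $Jk$. For all large $n$ and all $\tau$, the right
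side is at least $(h/2-C\epsilon)N$, with $C$ independent of $\epsilon$. Adding
over consecutive blocks, we get
\[
  \liminf_{T\to\infty}\frac1T\,\E\,(X_T-X_0)\geq \frac h2-C\epsilon .
\]

By Lemma~\ref{lem:star}, $X_T-X_0\leq\log\|B_T(P)^{-1}\|+C\log n$, where the
operator norm is that of the transpose with respect to $\|\cdot\|_*$. The map
$B_T(P)^{-1}$ is the Burau cocycle of $f^{-1}$ at the configuration $f^TP$,
which has law $\mu^n$. Its one-step norms are bounded above and below, so the
convergence in Kingman's theorem also holds in mean. Therefore the braiding
exponent of $f^{-1}$ is at least $h/2-C\epsilon$ for all large $n$. The inverse
of $f$ is again pseudo-Anosov, with the same expansion factor and the same
Gibbs measures. Applying the argument to it gives
$\liminf_n\Lambda_n(\eta)\geq h/2$, which completes the proof. \qed

\begin{remark}\label{rk:open}
We expect the limit in Theorem~\ref{thm:upper} to exist and to equal
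$\frac12\htop(f)$, but we have proved only the inequality. The lower bound
uses the fact that finitely many Markov rectangles cover the whole surface, so
that the gaps see every non-zero functional. For a general diffeomorphism one
can work near a horseshoe of almost full entropy, but the flux there may on
rare occasions cancel completely. We do not know how to bound the time that it
takes to return.
\end{remark}

\end{document}
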